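\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\frg}{\mathfrak g}
\newcommand{\frh}{\mathfrak h}
\newcommand{\frk}{\mathfrak k}
\newcommand{\frm}{\mathfrak m}
\newcommand{\frt}{\mathfrak t}
\newcommand{\calT}{\mathcal T}
\newcommand{\ev}{_{\bar 0}}
\newcommand{\od}{_{\bar 1}}
\newcommand{\bil}{\mathrm b}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\DeclareMathOperator{\tri}{\mathfrak{tri}}
\DeclareMathOperator{\osp}{\mathfrak{osp}}
\DeclareMathOperator{\der}{\mathfrak{der}}
\DeclareMathOperator{\Aut}{\mathbf{Aut}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\ad}{ad}

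\begin{document}

\title[The extended Magic Square and characteristic $9$]
{The extended Freudenthal Magic Square, Jordan superalgebras and
characteristic $9$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cunha and Elduque described the two new rows of the extended Freudenthal
Magic Square, over fields of characteristic $3$, through Jordan algebras of
degree three. Their isomorphisms are obtained here from a single one, valid
for the whole square over any superring containing $\frac12$. One of the two
rows turns out to exist in characteristic $9$. Its members of dimension $25$,
$50$ and $105$ have a form over a local superring if and only if $3$ is a
product of two odd elements, and every form comes from a unique Jordan
algebra. The members of the other row have a form if and only if $3=0$.
\end{abstract}

\maketitle

\section{Introduction}

Over a field of characteristic $3$ there are two unital composition
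superalgebras with nonzero odd part, $B(1,2)$ and $B(4,2)$ \cite{She,EO}.
Cunha and Elduque \cite{CE1} used their para-Hurwitz versions $S_{1,2}$ and
$S_{4,2}$, together with the split para-Hurwitz algebras $S_r$ of dimension
$r=1,2,4,8$, to enlarge Freudenthal's Magic Square by eleven Lie superalgebras
$\frg(S,S')$. In \cite{CE2} they connected the new rows with the triple
systems of \cite{E1}. For $S=\bar C$ and $J=H_3(C)$ they proved
\begin{equation}\label{eq:CE}
\frg(S_{1,2},S)\cong\frg(J),\qquad
\frg(S_{4,2},S)\cong\tilde\frg(T^s_J,\der T^s_J).
\end{equation}
Here $\frg(J)=\mathfrak{sl}_2\oplus\der J\oplus(k^2\otimes J_0/k1)$, and
$\tilde\frg(T^s_J,\der T^s_J)$ has as odd part the symplectic triple system
$T^s_J=k\oplus J\oplus J\oplus k$ and as even part its derivations. The ground
field $k$ has characteristic $3$. For the second isomorphism it is
algebraically closed and $S$ is an ordinary algebra.

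The rows of $S_2$ and $S_4$ were later described through $J$ in \cite{CE3},
and further models by triple systems appear in \cite{E3}. The row of $S_8$
behaves differently. Tits's construction \cite{Tits} divides by $3$, and its
direct extension to characteristic $3$ leads to commutative alternative
algebras instead of Jordan algebras of degree three \cite{E2}. More recently,
the new entries have been obtained by semisimplification in tensor categories
\cite{Kan,DES,CE4,Smet}. Their infinitesimal deformations, including those
with an odd parameter, have been studied by computer in \cite{BGL}. All this
work treats them in characteristic $3$.

The aim of this paper is to prove \eqref{eq:CE} over the most general base,
and to prove a converse. Let $R$ be a supercommutative superring containing
$\frac12$.
\begin{itemize}
\item A Lie superalgebra $\calT(B,J)$ is attached to any Hurwitz superalgebra
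$B$ and any cubic Jordan superalgebra $J$ over $R$, and
$\frg(\bar B,\bar C)\cong\calT(B,H_3(C))$ for all $B$ and $C$
(Theorem~\ref{th:main}). In particular, both isomorphisms \eqref{eq:CE} hold
over every field of characteristic $3$.
\item Let $R$ be local, with residue characteristic $3$, and let $r=2,4,8$.
Then $\frg(S_{1,2},S_r)$ has a form over $R$ if and only if $3$ is a product of
two odd elements. This happens for some $R$ of characteristic $9$. Every form
is a $\calT(B,J)$, for a unique Jordan algebra $J$ (Theorem~\ref{th:forms}).
\item Over such a local $R$, each of the six entries $\frg(S_{4,2},S)$ has a
form if and only if $3=0$ (Theorem~\ref{th:base}). For $S=S_2,S_4,S_8$, all
forms come from twisted forms of $T^s_J$ (Theorem~\ref{th:forms}).
\end{itemize}

Section 2 deals with Hurwitz superalgebras over superrings and recalls the
square. The superalgebras $\calT(B,J)$ are built in Section 3 and compared
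with the square in Section 4. Section 5 finds the restrictions on the base,
and Section 6 classifies the forms. Section 7 contains a comparison with
\cite{BGL} and lists the cases left open.

\section{The extended Magic Square over a superring}

Throughout, $R=R\ev\oplus R\od$ is a supercommutative superring in which $2$
is invertible. \emph{Formulas are written for even arguments, and are meant to
hold after adjoining any number of odd indeterminates to $R$.} For multilinear
formulas this amounts to inserting the usual signs. A Lie superalgebra is an
anticommutative superalgebra satisfying the Jacobi identity in this sense. For
odd $x$ the element $[x,[x,x]]$ is then central. Hence it vanishes in all the
forms of entries of the square considered below, as these have trivial center.

A \emph{Hurwitz superalgebra} is a unital superalgebra $B$, finitely generated
and projective over $R$, with an even supersymmetric bilinear form which
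identifies $B$ with its dual and satisfies $(1,1)=1$ and
$(uv,uv)=(u,u)(v,v)$. Put $\bil(u,v)=2(u,v)$ and $V=1^\perp$. The classical
arguments \cite[Chapter 2]{ZSSS} use only nondegeneracy. They show that $B$ is
alternative, that $\bar u=\bil(u,1)1-u$ defines an involution, and that
$u\bar u=(u,u)1$. For $a,b,c\in V$ and $u,v,w\in B$ write
\begin{gather*}
ab=-(a,b)1+a\times b,\qquad \lambda_a(b)=a\times b,\qquad
\sigma_{u,v}(w)=(u,w)v-(v,w)u,\\
\varphi(u,v,w)=\varphi_{u,v}(w)=\tfrac12\bigl((uv)w-u(vw)\bigr).
\end{gather*}
Both $(a\times b,c)$ and $\varphi$ are alternating. Linearization of
$(a\times b)\times a=\sigma_{a,b}(a)$ gives
\begin{equation}\label{eq:cross}
(a\times b)\times c=\sigma_{a,b}(c)+\varphi(a,b,c).
\end{equation}
Thus $\lambda_a$, $\sigma_{a,b}$ and $\varphi_{a,b}$ lie in $\osp(V)$.
Conversely, let $V$ carry a nondegenerate form and a product with
$(a\times b,c)$ alternating. Expanding $(uv,uv)$ shows that $R1\oplus V$ is a
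Hurwitz superalgebra if and only if
\begin{equation}\label{eq:vp}
(a\times b,a\times b)=(a,a)(b,b)-(a,b)^2.
\end{equation}

\begin{theorem}\label{th:B}
For any $\xi,\eta\in R\od$ with $\xi\eta=3$ there is a Hurwitz superalgebra
$B(\xi,\eta)$ of rank $(1|2)$ over $R$. Conversely, if $R$ is local and has a
Hurwitz superalgebra of rank $(1|2)$, then $3$ is a product of two odd elements.
\end{theorem}

\begin{proof}
Let $V$ be free of rank $(0|2)$, with a symplectic basis. Such a basis always
exists if $R$ is local. Even elements of $V$ are pairs $a=(a_1,a_2)$ of odd
scalars, and $(a,b)=a_1b_2-a_2b_1$. An alternating form is
$(a\times b,c)=\sum\omega_{ijk}a_ib_jc_k$, with odd coefficients symmetric in
the indices. Then
\[
(a\times b)_1=\sum\omega_{ij2}a_ib_j,\qquad
(a\times b)_2=-\sum\omega_{ij1}a_ib_j.
\]
With $P=a_1a_2b_1b_2$, the left side of \eqref{eq:vp} is
$2(\omega_{222}\omega_{111}+3\omega_{112}\omega_{122})P$, and the right side
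is $4P+2P$. So \eqref{eq:vp} is equivalent to
\[
\omega_{222}\omega_{111}=3(1-\omega_{112}\omega_{122}).
\]
The last factor is invertible, which proves the converse. To obtain
$B(\xi,\eta)$, take $a\times b=(\xi a_2b_2,-\eta a_1b_1)$.
\end{proof}

Over a field of characteristic $3$, the choice $\xi=\eta=0$ gives Shestakov's
$B(1,2)$. The universal base is the local superring
\[
\Lambda=\bZ[\xi,\eta]/(\xi\eta-3)=\bZ/9\oplus\bF_3\xi\oplus\bF_3\eta
\qquad(\xi,\eta\text{ odd}),
\]
of characteristic $9$. In $\Lambda$ the superdimension $-1$ of $B(\xi,\eta)$
equals the dimension $8$ of a Cayley algebra.

Let $f\cdot{}$ denote the natural action of $f\in\osp(V)$ on multilinear maps.
Call $p\in V$ a \emph{companion} of $f$ if
\[
f(a\times b)-f(a)\times b-a\times f(b)=\varphi(p,a,b)\qquad(a,b\in V).
\]
Equivalently, setting $f(1)=0$, one has $f(uv)-f(u)v-uf(v)=\varphi(p,u,v)$ on
$B$. The next lemma collects classical identities of alternative algebras in
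the form needed here (compare \cite{ZSSS,LPR}).

\begin{lemma}\label{le:comp}
Let $f,f'\in\osp(V)$ have companions $p,p'$.
\begin{enumerate}
\item[(i)] $\lambda_a$ has companion $-3a$, and $\varphi_{a,b}$ has companion
$-2a\times b$.
\item[(ii)] $(f\cdot\varphi)_{b,c}=\lambda_{\varphi(p,b,c)}+\varphi_{p,b\times c}$.
\item[(iii)] $[f,f']$ has companion $f(p')-f'(p)+p\times p'$.
\item[(iv)] $\cyc\varphi_{a,b\times c}=-2\lambda_{\varphi(a,b,c)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cyclic sum of \eqref{eq:cross} gives the assertion on $\lambda_a$.
Applying $f$ to \eqref{eq:cross} gives (ii), since $f\cdot\sigma=0$.

Fix $a_1,\dots,a_4\in V$. For an even permutation $(i,j,k,l)$ put
\[
F_{ij}=F_{ji}=\varphi(a_i\times a_j,a_k,a_l),\qquad
G_l=\varphi(a_i,a_j,a_k)\times a_l.
\]
Every algebra satisfies
\[
\varphi(ab,c,d)-\varphi(a,bc,d)+\varphi(a,b,cd)=a\varphi(b,c,d)+\varphi(a,b,c)d.
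\]
The component in $V$ of this identity reads $F_{12}+F_{23}+F_{34}=G_1+G_4$,
and the indices may be permuted arbitrarily. Interchanging $2$ and $3$ shows
that $E=F_{ij}+F_{kl}$ does not depend on the permutation. Hence
\[
F_{ij}=G_k+G_l-E,\qquad 3E=G_1+G_2+G_3+G_4.
\]
Now $F_{34}-G_3-G_4=-2F_{12}$, which completes (i), and
$F_{12}+F_{23}+F_{31}=2G_4$, which is (iv). For (iii) take $a_1=p$ and
$a_2=p'$. By (ii),
\begin{multline*}
(f\cdot\varphi)(p',a_3,a_4)-(f'\cdot\varphi)(p,a_3,a_4)\\
=(E-G_1)+(E-G_2)=F_{12}=\varphi(p\times p',a_3,a_4).
\end{multline*}
The left side is
$([f,f']\cdot\times)(a_3,a_4)-\varphi\bigl(f(p')-f'(p),a_3,a_4\bigr)$.
\end{proof}

The para-Hurwitz superalgebra $\bar B$ is $B$ with the product
$u\bullet v=\bar u\bar v=l_u(v)=r_v(u)$. Its triality superalgebra
$\tri(\bar B)$ consists of the triples $(d_0,d_1,d_2)\in\osp(B)^3$ with
$d_0(u\bullet v)=d_1(u)\bullet v+u\bullet d_2(v)$. It is stable under
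$\vartheta(d_0,d_1,d_2)=(d_2,d_0,d_1)$ and contains the triples
\[
t_{u,v}=\bigl(2\sigma_{u,v},\ (u,v)1-r_ul_v,\ (u,v)1-l_ur_v\bigr).
\]
Following \cite{CE1}, for two Hurwitz superalgebras $B$ and $C$ put
\[
\frg(\bar B,\bar C)=\tri(\bar B)\oplus\tri(\bar C)\oplus
\bigoplus_{i\in\bZ/3}\iota_i(B\otimes C).
\]
The first two summands are commuting subalgebras. They act on
$\iota_i(B\otimes C)$ through their $i$th components, and
\begin{align*}
[\iota_i(u\otimes x),\iota_{i+1}(v\otimes y)]
 &=\iota_{i+2}\bigl((u\bullet v)\otimes(x\bullet y)\bigr),\\
[\iota_i(u\otimes x),\iota_i(v\otimes y)]
 &=\bil(x,y)\vartheta^i(t_{u,v})+\bil(u,v)\vartheta^i(t_{x,y}).
\end{align*}

\section{Tits's construction without division by $3$}

\begin{definition}
A \emph{cubic Jordan superalgebra} is a unital Jordan superalgebra $J$,
finitely generated and projective over $R$, with an even linear form $t$ such
that $t(1)=3$, $t((xy)z)=t(x(yz))$, and
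\begin{equation}\label{eq:CH}
\cyc\bigl(2x(yz)-2t(x)yz+s(y,z)x\bigr)=n(x,y,z)1.
\end{equation}
Here $s(x,y)=t(x)t(y)-t(xy)$ and
\[
n(x,y,z)=2t(xyz)-\cyc t(x)t(yz)+t(x)t(y)t(z).
\]
\end{definition}

Equation \eqref{eq:CH} is the linearized Cayley--Hamilton identity. It holds
in $R^3$ and in any central simple Jordan algebra of degree three. It also
holds in $H_3(C)$ for any Hurwitz superalgebra $C$. Indeed, the hermitian
$3\times3$ matrices over an alternative algebra with scalar involution form
the Jordan algebra of a cubic form \cite[II.4.4]{McC}, and this applies to the
even part of each scalar extension of $C$.

Let $\der J$ consist of the derivations $d$ with $t\circ d=0$. It contains
the commutators $[L_x,L_y]$ of multiplication operators. On
$\osp(V)\oplus(V\otimes J)\oplus\der J$ define an anticommutative bracket as
follows. The outer summands are commuting subalgebras, they act naturally on
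$V\otimes J$, and
\begin{equation}\label{eq:bracket}
[a\otimes x,b\otimes y]=(a\times b)\otimes xy-(a,b)[L_x,L_y]
 +\tfrac12s(x,y)\varphi_{a,b}.
\end{equation}
Write $t(a\otimes x)=t(x)a$, and consider the submodules
\[
Z=\{f+w+d: t(w)\text{ is a companion of }f\},\qquad
K=\{\lambda_a-a\otimes1:a\in V\}.
\]
By Lemma~\ref{le:comp}(i), $K\subseteq Z$.

\begin{theorem}\label{th:T}
$Z$ is a subalgebra, $K$ is an ideal of $Z$, and $\calT(B,J)=Z/K$ is a Lie
superalgebra.
\end{theorem}

\begin{proof}
The elements of $\der J$ act as derivations of the bracket, kill $K$, and map
$V\otimes J$ into the kernel of $t$. So they can be disregarded.

Let $f+w$ and $f'+w'$ lie in $Z$, with $w=\sum a\otimes x$,
$w'=\sum b\otimes y$, $p=t(w)$ and $p'=t(w')$. The component in $\osp(V)$ of
their bracket is $[f,f']+\frac12\sum s(x,y)\varphi_{a,b}$. By
Lemma~\ref{le:comp} it has the companion
\[
f(p')-f'(p)+p\times p'-\sum s(x,y)\,a\times b
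=f(p')-f'(p)+\sum t(xy)\,a\times b.
\]
This is the image under $t$ of the component in $V\otimes J$. Hence $Z$ is a
subalgebra.

As $s(x,1)=2t(x)$, one has $[w,c\otimes1]=-\lambda_c(w)+\varphi_{p,c}$. Also
$[f,\lambda_c]=\lambda_{f(c)}+\varphi_{p,c}$. Therefore
$[f+w,\lambda_c-c\otimes1]=\lambda_{f(c)}-f(c)\otimes1$, and $K$ is an ideal.

Expand $\cyc[z_1,[z_2,z_3]]$ for $z_i=f_i+w_i\in Z$. The terms with at least
two $f$'s cancel. The terms in $f_1$, $b\otimes y$ and $c\otimes z$ add up to
\[
\varphi(p_1,b,c)\otimes yz+\tfrac12s(y,z)(f_1\cdot\varphi)_{b,c},
\qquad p_1=t(w_1).
\]
Put $\phi=\varphi(a,b,c)$. By Lemma~\ref{le:comp}(ii), the Jacobian is a sum
of expressions
\begin{equation}\label{eq:jac}
\cyc\Bigl([a\otimes x,[b\otimes y,c\otimes z]]+t(x)\phi\otimes yz
 +\tfrac12t(x)s(y,z)(\lambda_\phi+\varphi_{a,b\times c})\Bigr).
\end{equation}
By \eqref{eq:bracket},
\begin{multline*}
[a\otimes x,[b\otimes y,c\otimes z]]
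=\bigl(a\times(b\times c)\bigr)\otimes x(yz)+(b,c)a\otimes[L_y,L_z](x)\\
-\tfrac12s(y,z)\phi\otimes x-(a,b\times c)[L_x,L_{yz}]
+\tfrac12s(x,yz)\varphi_{a,b\times c}.
\end{multline*}
The component of \eqref{eq:jac} in $\der J$ vanishes by the Jordan identity.
In $V\otimes J$, substitute $a\times(b\times c)=(a,c)b-(a,b)c-\phi$. The terms
without $\phi$ cancel in the cyclic sum, and \eqref{eq:CH} turns the others
into $-\frac12n(x,y,z)\phi\otimes1$. Finally,
$s(x,yz)+t(x)s(y,z)=t(x)t(y)t(z)-t(xyz)$ is symmetric. By
Lemma~\ref{le:comp}(iv) the component in $\osp(V)$ is therefore
\[
\tfrac12\Bigl(2t(xyz)-2t(x)t(y)t(z)+\cyc t(x)s(y,z)\Bigr)\lambda_\phi
=\tfrac12n(x,y,z)\lambda_\phi.
\]
So \eqref{eq:jac} lies in $K$.
\end{proof}

Put $J_0=\ker t$. If $3$ is invertible, each class in $Z/K$ has a unique
representative in $\der B\oplus(V\otimes J_0)\oplus\der J$, and one recovers
the construction in \cite{Tits}.

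Let $J_r=H_3(C_r)$, where $C_r$ is the split Hurwitz algebra of rank $r$ over
$\bZ[\frac12]$. For $r=2,4,8$ the group scheme $\Aut(J_r)$ is smooth, with Lie
algebra $\der J_r$. It is $\mathrm{PGL}_3\rtimes\bZ/2$, the adjoint group of
type $C_3$, and the group of type $F_4$, respectively (see \cite[\S9]{GPR}). A
Jordan algebra over a ring is \emph{of type $J_r$} if it becomes isomorphic to
$J_r$ after a faithfully flat extension. Over a field, these are the central
simple Jordan algebras of degree three and dimension $3+3r$.

\begin{lemma}\label{le:flat}
Let $J$ be $R^3$, or the extension to $R$ of an algebra of type $J_r$ over
$R\ev$ ($r=2,4,8$). Then $\calT(B(\xi,\eta),J)$ is finitely generated and
projective, and its formation commutes with scalar extension.
\end{lemma}

\begin{proof}
This holds for $\der J$. The maps $\sigma_{a,b}$ span $\osp(V)$, and they have
companions $-a\times b$ by \eqref{eq:cross} and Lemma~\ref{le:comp}(i). Over
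each residue field $\varphi_{a,b}=-\sigma_{a,b}$, so the map
$p\mapsto\varphi(p,\cdot,\cdot)$ is injective there, and hence split injective
over $R$. Thus each $f$ has a unique companion $-m(f)$, where
$m(\sigma_{a,b})=a\times b$. Now $Z$ is the kernel of the surjection
$f+w+d\mapsto m(f)+t(w)$ onto $V$. Moreover $K$ is a direct summand, because
$R1$ is a direct summand of $J$.
\end{proof}

\section{The square and Jordan superalgebras}

Let $B$ and $C$ be Hurwitz superalgebras over $R$. In the notation of
\cite[\S3]{CE2}, the superalgebra $J=H_3(C)$ is
$\bigoplus_iRe_i\oplus\bigoplus_i\iota_i(C)$. The $e_i$ are orthogonal
idempotents of trace $1$, the summand $\iota_i(C)$ is the Peirce space of
$e_{i+1}$ and $e_{i+2}$, and
\[
\iota_i(x)\iota_{i+1}(y)=\iota_{i+2}(x\bullet y),\qquad
\iota_i(x)\iota_i(y)=2\bil(x,y)(e_{i+1}+e_{i+2}).
\]
A triple $\tau\in\tri(\bar C)$ gives a derivation $D_\tau$, which kills the
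$e_i$ and acts on $\iota_i(C)$ by its $i$th component. The derivation
$D_i(x)=2[L_{\iota_i(x)},L_{e_{i+1}}]$ kills $e_i$ and acts by
\begin{gather*}
e_{i+1}\mapsto\tfrac12\iota_i(x),\qquad e_{i+2}\mapsto-\tfrac12\iota_i(x),\qquad
\iota_i(y)\mapsto2\bil(x,y)(e_{i+2}-e_{i+1}),\\
\iota_{i+1}(y)\mapsto-\iota_{i+2}(x\bullet y),\qquad
\iota_{i+2}(y)\mapsto\iota_{i+1}(y\bullet x).
\end{gather*}
By \cite[Theorem 3.13]{CE2}, the assignments $\tau\mapsto D_\tau$ and
$\iota_i(1\otimes x)\mapsto D_i(x)$ define an isomorphism
$\Phi:\frg(S_1,\bar C)\to\der J$. The proof there divides only by $2$, so it
is valid over $R$. It also gives $[L_{\iota_i(x)},L_{e_i}]=0$ and
\[
[L_{\iota_0(x)},L_{\iota_1(y)}]=D_2(x\bullet y),\qquad
[L_{\iota_0(x)},L_{\iota_0(y)}]=-2D_{t_{x,y}}.
\]

The classes of the elements $f+\sum a_i\otimes e_i$ of $Z$ form a subalgebra
$\frt\cong\calT(B,R^3)$, and
\begin{equation}\label{eq:dec}
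\calT(B,J)=\frt\oplus\der J\oplus\bigoplus_iV\otimes\iota_i(C).
\end{equation}

\begin{lemma}\label{le:rho}
There is a linear bijection $\rho:\frt\to\tri(\bar B)$ which sends the class
of $f+\sum a_i\otimes e_i$ to the triple given by
$d_i(u)=f(u)+\frac12(a_{i+2}u-ua_{i+1})$.
\end{lemma}

\begin{proof}
Any $(d_0,d_1,d_2)\in\tri(\bar B)$ satisfies $d_i(1)\in V$ and
$\sum d_i(1)=0$. So it can be written as
$d_i(u)=f_i(u)+\frac12(a_{i+2}u-ua_{i+1})$, with $a_i\in V$ and
$f_i\in\osp(V)$. For a triple of this shape, the triality condition
$d_0(uv)=\overline{d_1(\bar u)}\,v+u\,\overline{d_2(\bar v)}$ expands to
\[
f_0(uv)-f_1(u)v-uf_2(v)=\varphi(a_0+a_1+a_2,u,v).
\]
Taking $u=1$ or $v=1$ forces $f_0=f_1=f_2$. What remains says that
$a_0+a_1+a_2$ is a companion of this map. Finally, the triple is zero exactly
when $a_0=a_1=a_2$ and $f=-\lambda_{a_0}$, that is, on $K$.
\end{proof}

\begin{theorem}\label{th:main}
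Let $B$ and $C$ be Hurwitz superalgebras over a superring containing
$\frac12$. The linear map
\[
\Psi:\frg(\bar B,\bar C)\longrightarrow\calT\bigl(B,H_3(C)\bigr)
\]
which is $\Phi$ on $\frg(S_1,\bar C)$, is $\rho^{-1}$ on $\tri(\bar B)$, and
sends $\iota_i(a\otimes x)$ to $a\otimes\iota_i(x)$ for $a\in V$, is an
isomorphism of Lie superalgebras.
\end{theorem}

\begin{proof}
The map is bijective by \eqref{eq:dec}. It clearly respects brackets with
elements of $\tri(\bar C)$. For $z=f+\sum a_j\otimes e_j$ in $\frt$ and
$b\in V$,
\begin{align*}
[z,D_i(x)]&=\tfrac12(a_{i+2}-a_{i+1})\otimes\iota_i(x),\\
[z,b\otimes\iota_i(x)]&=\bigl(f(b)+\tfrac12(a_{i+1}+a_{i+2})\times b\bigr)
 \otimes\iota_i(x)+\tfrac12(a_{i+1}-a_{i+2},b)D_i(x).
\end{align*}
Thus $[z,\Psi\iota_i(u\otimes x)]=\Psi\iota_i(d_i(u)\otimes x)$ for all
$u\in B$, where $(d_0,d_1,d_2)=\rho(z)$. By Theorem~\ref{th:T} this also shows
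that $\rho$ is a homomorphism.

By cyclic symmetry, it remains to check the brackets of $\iota_0(B\otimes C)$
with $\iota_1(B\otimes C)$ and with itself. For $a,b\in V$,
\begin{gather*}
[D_0(x),b\otimes\iota_1(y)]=[b\otimes\iota_0(x),D_1(y)]
 =-b\otimes\iota_2(x\bullet y),\\
[a\otimes\iota_0(x),b\otimes\iota_1(y)]
 =(a\times b)\otimes\iota_2(x\bullet y)-(a,b)D_2(x\bullet y).
\end{gather*}
These agree with $1\bullet b=b\bullet1=-b$ and $a\bullet b=ab$. Next,
\begin{align*}
[D_0(x),b\otimes\iota_0(y)]&=\bil(x,y)z_1,\\
[a\otimes\iota_0(x),b\otimes\iota_0(y)]&=\bil(x,y)z_2+\bil(a,b)D_{t_{x,y}},
\end{align*}
where $z_1=2b\otimes(e_2-e_1)$ and
$z_2=2(a\times b)\otimes(e_1+e_2)-2\varphi_{a,b}$. The components of
$\rho(z_1)$ send $u$ to $bu+ub$, $-ub$ and $-bu$, so $\rho(z_1)=t_{1,b}$. By
\eqref{eq:cross}, the components of $\rho(z_2)$ send $u$ to
$2\sigma_{a,b}(u)$ and to
\begin{align*}
-2\varphi(a,b,u)-u(a\times b)&=(a,b)u+(ub)a,\\
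-2\varphi(a,b,u)+(a\times b)u&=(a,b)u+a(bu).
\end{align*}
Since $r_al_b(u)=-(ub)a$ and $l_ar_b(u)=-a(bu)$, this gives
$\rho(z_2)=t_{a,b}$.
\end{proof}

The next result identifies $\calT(B,J)$ with the superalgebras in
\eqref{eq:CE}.

\begin{corollary}\label{co:triple}
Let $J$ be a central simple Jordan algebra of degree three over a field $k$ of
characteristic $3$. Then
\[
\calT(B(1,2),J)\cong\frg(J),\qquad
\calT(B(4,2),J)\cong\tilde\frg(T^s_J,\der T^s_J).
\]
In particular, both isomorphisms \eqref{eq:CE} hold over $k$.
\end{corollary}

\begin{proof}
In $B(1,2)$ the cross product is zero, and $0$ is the only companion of any
$f$. So $Z=\mathfrak{sp}(V)\oplus(V\otimes J_0)\oplus\der J$ and
$K=V\otimes1$. The bracket \eqref{eq:bracket} becomes
$\bil(a,b)[L_x,L_y]-t(xy)\sigma_{a,b}$. This is the bracket of $\frg(J)$ in
\cite[\S4]{CE2}, where our $\sigma_{a,b}$ is denoted by $\gamma_{a,b}$.

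Let $L=\calT(B(4,2),J)$ and $L'=\tilde\frg(T^s_J,\der T^s_J)$. They are
isomorphic over an algebraic closure, by Theorem~\ref{th:main} and
\cite[\S5]{CE2}. Hence in both of them the brackets of odd elements span a
central simple Lie algebra $\frk$, the derived algebra of the even part. The
odd part $M$ is an absolutely irreducible $\frk$-module, and the even part is
the derivation algebra of the triple product $[[x,y],z]$ on $M$. So it is
enough to compare the two triple systems over $k$.

Both superalgebras are $\bZ$-graded, with $\frk$ in degrees $0,\pm2$, with $M$
in degrees $\pm1,\pm3$, and with $M_{\pm3}=km_\pm$. For $L$, the grading comes
from the diagonal torus of $\mathrm{SL}_2$ acting on
$B(4,2)=\Mat_2(k)\oplus k^2$. For $L'$, give the entries of
$(\alpha,a,b,\beta)\in T^s_J$ the degrees $3,1,-1,-3$.

Restricting $f$ to $V\ev$ maps $L\ev$ onto
$\calT(\Mat_2(k),J)=(V\ev\otimes J)\oplus\der J$, which is the
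Tits--Kantor--Koecher algebra of $J$. This map is bijective by dimension. For
$L'$, put $x\#y=2xy-t(x)y-t(y)x+s(x,y)1$. The formulas defining $T^s_J$ show
that its inner derivations of degree $\pm2$ are the maps
\begin{align*}
E_u(\alpha,a,b,\beta)&=(t(ua),u\#b,\beta u,0),\\
F_u(\alpha,a,b,\beta)&=(0,\alpha u,u\#a,t(ub)).
\end{align*}
Evaluation at $(0,0,0,1)$ gives $[[E_u,F_v],E_w]=E_{\{uvw\}}$, where
$\{uvw\}=t(uv)w+t(vw)u-v\#(u\#w)$ is the Jordan triple product. The same holds
with $E$ and $F$ interchanged. So both algebras $\frk$ have the Jordan pair of
$J$, and being simple they can be identified.

The $\frk_0$-modules $\frk_{\pm2}$ are absolutely irreducible. Hence in either
odd part $[E_u,F_v]m_+=c\,t(uv)m_+$ for a scalar $c$. If $c=0$, then
$\frk_{-2}m_+$ generates a proper submodule, so it is zero, which is absurd.
Suppose $c\ne0,1$, and take two orthogonal primitive idempotents $e,e'$ over
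an algebraic closure. They give commuting copies of $\mathfrak{sl}_2$, and
$E_e^2F_e^2m_+=2c(c-1)m_+$. Then $F_e^2F_{e'}^2m_+$ is nonzero and has degree
$-5$, which is impossible. So $c=1$, and the two odd parts are isomorphic
graded $\frk$-modules.

By the same argument, $\frk_0$ acts on $m_-$ by the opposite character. So
$[m_+,m_-]$ lies in the center of $\frk_0$, which has dimension at most one.
As $m_+\otimes m_-$ generates $M\otimes M$, the two brackets on $M$ differ by
a factor $\kappa\in k^\times$. Multiplying each $M_j$ by $\kappa^{(j+1)/2}$
removes this factor from the triple product.
\end{proof}

\section{Restrictions on the base}

From now on $R$ is local, with maximal ideal $\frm$ and residue field of
characteristic $3$. The entries $\frg$ of the square are regarded as defined
over $\bF_3$.

\begin{definition}
A \emph{form} of $\frg$ over $R$ is a Lie superalgebra $L$, free of finite
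rank over $R$, such that $L/\frm L$ becomes isomorphic to $\frg$ over an
algebraic closure of $R/\frm$.
\end{definition}

No local triviality is assumed. Thus forms include twisted forms over fields,
deformations with even or odd parameters, and lifts to mixed characteristic.
For Lie algebras, a computer proof that $\mathfrak{psl}_3$ has no lift to
$\bZ/9$ is reported in \cite{BP}.

Nine entries will be treated together. The following facts about them, over an
algebraically closed field $k$ of characteristic $3$, come from
\cite[\S5]{CE1} (see also \cite{CE2}). Each one is graded by a lattice $X$:
\[
\frg=\frh\oplus\bigoplus_{\alpha\in\Delta}\frg_\alpha,\qquad
\dim\frg_\alpha=1,\qquad\frh=\Hom(X,k),
\]
and $h\in\frh$ acts on $\frg_\alpha$ by $h(\alpha)$. The even part is the Lie
algebra of the adjoint group with root system $\Delta\ev$, and $\Delta\ev$
spans a sublattice of index $2$. The odd part is an irreducible
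$\frg\ev$-module, with weights $\Delta\od$ and highest weight $\mu$. The ideal
$[\frg,\frg]$ is simple and contains every $\frg_\alpha$. There are three cases.
\begin{itemize}
\item[(M)] $\frg(S_{4,2},S)$ for $S=S_2,S_4,S_8,S_{4,2}$. Here $\Delta\ev$ has
type $A_5$, $D_6$, $E_7$, $B_6$, with long roots of squared length $2$. The
set $\Delta\od$ is the Weyl orbit of the minuscule weight $\mu$, and
$|\mu|^2=\frac32$.
\item[(C)] $\frg(S_{4,2},S)$ for $S=S_1,S_{1,2}$. Here $\Delta\ev$ has type
$C_3$, $C_4$. The odd weights are the $\pm\epsilon_i$ and the
$\pm\epsilon_i\pm\epsilon_j\pm\epsilon_l$ with distinct indices, and
$\mu=\epsilon_1+\epsilon_2+\epsilon_3$.
\item[(O)] $\frg(S_{1,2},S_r)=\frg(J_r)$ for $r=2,4,8$. Let $\Sigma$ be the
root system $A_2$, $C_3$, $F_4$, with short roots of length $1$ (all roots of
$A_2$ count as short). Let $Q$ be its root lattice and $\theta$ its highest
short root. Then $X=\bZ\epsilon\oplus Q$ and
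$\Delta\ev=\{\pm2\epsilon\}\cup\Sigma$. The odd weights are the
$\pm\epsilon+\nu$ with $\nu$ short or zero, and $\mu=\epsilon+\theta$.
\end{itemize}

Since $\frg_\mu\otimes\frg_{-\mu}$ generates the module
$\frg\od\otimes\frg\od$, one has $[\frg_\mu,\frg_{-\mu}]\neq0$.

Congruences are taken modulo $3X$. No element of $\Delta$ is congruent to $0$.
The only congruences between distinct elements of $\Delta$ are
$\pm2\epsilon_i\equiv\mp\epsilon_i$ in (C) and $\pm2\epsilon\equiv\mp\epsilon$
in (O). This is clear in (C). In (M), and for the components in $Q$ in (O), it
follows from $2\sqrt2<3$, as nonzero lattice vectors have length at least $1$.

In the next two lemmas $R$ is Artinian with residue field $k$, and $L$ is a
form of $\frg$. \emph{In case} (O) \emph{it is assumed that $R\od=0$.}

\begin{lemma}\label{le:weights}
There is a grading $L=\bigoplus_{\lambda\in X/3X}L^\lambda$ lifting that of
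$\frg$, in which $H=L^0$ is abelian. Moreover, $H$ can be identified with
$\Hom(X,R)$ so that each $\frg_\alpha$ has a generator which lifts to some
$x_\alpha\in L^\alpha$ with $[h,x_\alpha]=h(\alpha)x_\alpha$ for all $h\in H$.
\end{lemma}

\begin{proof}
Choose an element of $\frh$ which separates the classes in $X/3X$, and lift it
to an even element of $L$. As $\frm$ is nilpotent, the generalized eigenspaces
of this lift give the grading.

Generators of $\frg_\mu$ and of $\frg_{\pm\beta}$, for the simple roots
$\beta$ of $\Delta\ev$, lift to eigenvectors of $H$. Indeed, the corresponding
$L^\alpha$ has rank one, or in case (O) rank at most one in each parity. The
exceptions are the long roots in (C), and for these a bracket of two short
root vectors serves. Iterated brackets now give eigenvectors $x_\alpha$ for
all $\alpha\in\Delta$.

The eigenvalues of the simple root vectors $x_\beta$ form a basis of $H^*$, by
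Nakayama's lemma, and they vanish on $[H,H]$. So $H$ is abelian, and it can be
identified with $\Hom(X,R)$ so that $x_\beta$ has eigenvalue $\beta$. Since
$[x_\beta,x_{-\beta}]\in H\setminus\frm H$, the eigenvalue of $x_{-\beta}$ is
$-\beta$. Hence $x_\alpha$ has eigenvalue $\alpha$ for even $\alpha$, and
$\alpha+\chi$ for odd $\alpha$, with $\chi\in H^*$ fixed. Finally,
$[x_\mu,x_{-\mu}]\in H\setminus\frm H$ gives $2\chi=0$.
\end{proof}

An element $h\in[L^\lambda,L^{-\lambda}]$ has supertrace zero on
$\sum_iL^{\gamma+i\lambda}$, for any $\gamma$. Therefore $h$ vanishes on
\begin{equation}\label{eq:trace}
w(\lambda,\gamma)=\sum_{\alpha\in\Delta\cap(\gamma+\bZ\lambda+3X)}\pm\alpha,
\end{equation}
where the sign is $+$ for even $\alpha$ and $-$ for odd $\alpha$.

\begin{lemma}\label{le:index}
The element $h=[x_\mu,x_{-\mu}]$ vanishes on a sublattice of index $3$ or $6$
in $X$.
\end{lemma}

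\begin{proof}
(M) Let $\beta$ be a root orthogonal to $\mu$, and let $\gamma$ be a long root
with $(\gamma,\mu)=-1$. None of $\beta\pm\mu$ and $\gamma+2\mu$ is congruent
to an element of $\Delta\cup\{0\}$. Indeed, their squared lengths are
$\frac72$ and $4$, so their distance to such an element is positive and at
most $2+\sqrt2$. In types $A_5,D_6,E_7$ this is less than the minimal length
$3\sqrt{3/2}$ in $3X$. In type $B_6$ they have $5$ and $4$ nonzero coordinates
in $X/3X=\bF_3^6$, while the elements of $\Delta$ have $1$, $2$ or $6$.

Thus $x_\beta$ commutes with $x_{\pm\mu}$, so $h(\beta)=0$. Also
$w(\mu,\gamma)=-\mu$, so $h(\mu)=0$. The roots $\beta$ form a system of type
$2A_2,A_5,E_6,A_5$. Together with $\mu$ they span a lattice of determinant
$\frac{27}2,9,\frac92,9$, while $X$ has determinant
$\frac32,1,\frac12,\frac14$. The index is $3,3,3,6$.

(C) Let $\beta=\epsilon_2-\epsilon_3$ and $\gamma=\epsilon_2+\epsilon_3$. The
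vector $x_\mu$ is a multiple of $[x_\gamma,x_{\epsilon_1}]$, so
$h\in[L^{\epsilon_1},L^{-\epsilon_1}]+[L^\gamma,L^{-\gamma}]$. From
\eqref{eq:trace},
\begin{align*}
w(\epsilon_1,\beta)&=\beta-(\beta+\epsilon_1)-(\beta-\epsilon_1)=-\beta,\\
w(\gamma,\beta)&=\beta+(2\epsilon_2+\epsilon_2)-(2\epsilon_3+\epsilon_3)=4\beta,\\
w(\mu,\epsilon_1)&=-(2\epsilon_1+\epsilon_1)-(\gamma-\epsilon_1)-\gamma=-2\mu.
\end{align*}
So $h$ vanishes on $\mu$ and on $\epsilon_2-\epsilon_3$, and by symmetry on
$\epsilon_1-\epsilon_2$. In type $C_4$ it also vanishes on $\epsilon_4$,
because $L^{\epsilon_4\pm\mu}=0$. These vectors span a sublattice of index $3$.

(O) Let $\nu$ be a short root with $(\nu,\theta)=-\frac12$. None of $2\mu$,
$(\epsilon+\nu)+\mu$ and $(\epsilon+\nu)-\mu=\nu-\theta$ is congruent to an
element of $\Delta\ev\cup\{0\}$. For the first two, both components are
nonzero modulo $3$. The last has squared length $3$, and the squared length is
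an integral quadratic form on $Q$ with values $1$ or $2$ on $\Sigma$.

As $R\od=0$, it follows that $[x_\mu,x_\mu]=0$ and
$[x_{\pm\mu},x_{\epsilon+\nu}]=0$. By the Jacobi identity,
$h(\mu)=h(\epsilon+\nu)=0$. The quotient of $X$ by these weights is the
quotient of $Q$ by the vectors $\theta-\nu$. In the usual coordinates these
vectors are
\[
(2,-1,-1),\ (1,1,-2);\qquad(2,1,\pm1),\ (1,2,\pm1);\qquad
\tfrac12(3,\pm1,\pm1,\pm1)
\]
for $A_2$, $C_3$ and $F_4$. In each case they span a sublattice of index $3$.
\end{proof}

\begin{theorem}\label{th:base}
Let $R$ be a local superring with residue characteristic $3$.
\begin{enumerate}
\item[(i)] Each of the six entries $\frg(S_{4,2},S)$ has a form over $R$ if
and only if $3=0$ in $R$.
\item[(ii)] If $R\od=0$, the same holds for $\frg(S_{1,2},S_r)$, $r=2,4,8$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $3=0$, then $\frg\otimes R$ is a form. Conversely, a form is defined over a
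localization of the subring generated by its structure constants. It is still
a form there, by the Nullstellensatz. So $R$ may be assumed to be Noetherian,
and then Artinian by Krull's intersection theorem. A faithfully flat extension
of $R\ev$ makes the residue field algebraically closed
\cite[$0_{\mathrm{III}}$, 10.3.1]{EGA}. Now Lemma~\ref{le:index} gives $6h=0$
with $h\in H\setminus\frm H$. Hence $3=0$.
\end{proof}

\section{Forms and Jordan algebras}

Cohomology is computed with superskewsymmetric multilinear cochains. Thus a
homogeneous $2$-cochain $c$ is a cocycle exactly when $[\,,]+\delta c$ is a
Lie bracket on $L=\frg\oplus\delta\frg$, where $\delta^2=0$ and $\delta$ has
the parity of $c$. It is a coboundary exactly when some $k$-subalgebra of $L$
maps isomorphically onto $\frg$.

\begin{lemma}\label{le:H2}
Let $r=2,4,8$.
\begin{enumerate}
\item[(i)] If $\frg=\frg(S_{4,2},S_r)$, then $H^2(\frg,\frg)=0$.
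\item[(ii)] If $\frg=\frg(S_{1,2},S_r)$, then every derivation of $\frg$ is
inner, and $H^2(\frg,\frg)$ is purely odd of dimension at most $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work over an algebraically closed field $k$. The cochains are graded by $X$,
and $\frh$ acts trivially on cohomology. So it suffices to consider a cocycle
$c$ of weight $\omega\in3X$. Let $L$ be as above.

\emph{Step 1: $\omega=0$.} Here $L$ is $X$-graded over $k[\delta]$. In
Lemma~\ref{le:weights} one may take $H=L_0$ and $x_\alpha\in L_\alpha$. Regard
$\frh$ as the subspace $\Hom(X,k)$ of $H$.

Let $\beta\in\Delta\ev$, with reflection $s_\beta$, and let
$h=[x_\beta,x_{-\beta}]$. If the $\beta$-string through an odd weight $\nu$ is
$\{\nu,s_\beta\nu\}$, taking the trace gives $h(\nu+s_\beta\nu)=0$. This
applies to all odd weights, except those in $\pm\epsilon+\bZ\beta$ when
$\beta\in\Sigma$ is short. Together with $\beta$, the weights to which it
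applies span $X\otimes\bZ[\frac12]$. So $h\circ s_\beta=-h$, and $h$ is a unit
multiple of the coroot of $\beta$. Rescale so that $h\in\frh$ for each simple
$\beta$.

Let $M\ev$ be the $k$-subalgebra generated by $\frh$ and these $x_{\pm\beta}$,
and let $M\od$ be the $M\ev$-module generated by $x_\mu$. By triangular
decomposition, $M\ev\cap H=\frh$ and $M\od\cap L_\mu=kx_\mu$. So the kernel of
the surjection $M\ev\to\frg\ev$ is $\delta$ times a graded ideal of $\frg\ev$
which meets $\frh$ trivially. The kernel of $M\od\to\frg\od$ is $\delta$ times
a proper submodule. Both kernels are therefore zero.

Take $0\ne y\in M\od\cap L_{-\mu}$. By Lemma~\ref{le:index}, $[x_\mu,y]$ is a
unit multiple of an element of $\frh$. After multiplying $M\od$ by a suitable
element of $1+k\delta$, it lies in $\frh$. As $x_\mu\otimes y$ generates
$M\od\otimes M\od$, the sum $M\ev\oplus M\od$ is a subalgebra. So $c$ is a
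coboundary.

\emph{Step 2: $\omega\neq0$ in} (i). If $c\ne0$, then $\omega$ is a sum of
three elements of $\Delta\cup\{0\}$. So $\omega=3\alpha$ with
$|\alpha|^2\le2$, which means $\alpha\in\Delta$. Since
$(\alpha,\gamma)<(\alpha,\alpha)$ for all other $\gamma\in\Delta$, the only
possible nonzero value of $c$ on weight vectors is
$c(x_{-\alpha},x_{-\alpha})=\kappa x_\alpha$. For even $\alpha$, skewsymmetry
gives $\kappa=0$. For odd $\alpha$, choose $\gamma\in\Delta\ev$ with
$(\gamma,\alpha)=-1$. The cocycle identity on
$x_\gamma,x_{-\alpha},x_{-\alpha}$ gives $\kappa[x_\gamma,x_\alpha]=0$, so
again $\kappa=0$. This proves (i).

\emph{Step 3: $\omega\ne0$ in} (ii). The group
$\mathrm{SL}_2\times\Aut(J_r)$ acts on $\frg$, so $\omega$ may be assumed to
be dominant. Let $\alpha_1,\dots,\alpha_l$ be the simple roots of $\Sigma$, and
put $\alpha_0=\epsilon-\theta$. These form a basis of $X$. Choose nonzero
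$x_i\in\frg_{\alpha_i}$ and $y_i\in\frg_{-\alpha_i}$; with $\frh$ they
generate $\frg$. A weight vector killed by all the $x_i$ is not in $\frh$, so
by simplicity of $[\frg,\frg]$ it has the highest weight $2\epsilon$.
Likewise, one killed by all the $y_i$ has weight $-2\epsilon$.

First observe that
\begin{equation}\label{eq:far}
\omega,\quad\omega\pm\alpha_i,\quad\omega+\alpha_i-\alpha_j\
\notin\ \Delta\cup\{0\}.
\end{equation}
Suppose the component of $\omega$ in $Q$ is nonzero, and so at least $3\theta$.
Then the components in $Q$ of these weights have height at least
$2\,\mathrm{ht}(\theta)-1=3,7,15$, whereas the highest root has height
$2,5,11$. If that component is zero, their coefficient of $\epsilon$ is at
least $2$, and when it equals $2$ the component in $Q$ is nonzero. This proves
\eqref{eq:far}.

Grade $L$ by $L_\gamma=\frg_\gamma\oplus\delta\frg_{\gamma+\omega}$, and let
$M$ be the $k$-subalgebra generated by $\frh$, the $x_i$ and the $y_i$. By
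\eqref{eq:far}, the brackets $[h,h']$, $[h,x_i]$, $[h,y_i]$ and $[x_i,y_j]$
are the same in $L$ as in $\frg$. So $M=M^-\oplus\frh\oplus M^+$, with $M^+$
generated by the $x_i$ and $M^-$ by the $y_i$.

Suppose that $c$ is not a coboundary. Then $M$ contains a homogeneous element
$\delta z\neq0$. Choose one whose degree $\gamma$ has the least absolute
height with respect to $\alpha_0,\dots,\alpha_l$. If $\gamma$ were positive,
$z$ would be killed by all the $y_i$. Then $\gamma+\omega=-2\epsilon$, which
the coefficient of $\epsilon$ rules out. So $\gamma$ is negative and
$\gamma+\omega=2\epsilon$. By minimality, $-\gamma=\alpha+\alpha_i$ for some
$i$ and some positive $\alpha\in\Delta$.

The coefficient of $\epsilon$ in $\omega=2\epsilon+\alpha+\alpha_i$ lies
between $2$ and $5$, so it is $3$. Hence one of $\alpha,\alpha_i$ is odd and
the other lies in $\Sigma$. The component of $\omega$ in $Q$ then has length
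at most $1+\sqrt2<3$, so it is zero. Thus $\omega=3\epsilon$ and
$\gamma=-\epsilon$.

The space $M_{-\epsilon}$ has degree one in $y_0$, so it is the sum of the
$[y_i,M_{\alpha_i-\epsilon}]$ with $i\geq1$. By minimality
$M_{\alpha_i-\epsilon}\cong\frg_{\alpha_i-\epsilon}$. This is nonzero only for
the two short simple roots, say $\alpha_i$ and $\alpha_j$. Independently of
$c$, fix Lie monomials $p_i,p_j$ in the $y$'s which span these two weight
spaces of $\frg$. Fix also a nontrivial combination of $[y_i,p_i]$ and
$[y_j,p_j]$ which vanishes in $\frg$. Its value in $L$ is
$\delta\,\ell(c)$, where $\ell(c)\in\frg_{2\epsilon}$ is linear in $c$. If
$\ell(c)=0$, then $\dim M_{-\epsilon}\le1$. This is impossible, as
$M_{-\epsilon}$ contains $\delta z$ and maps onto $\frg_{-\epsilon}$. So the
kernel of $\ell$ consists of coboundaries. Consequently the only possible
weights of $H^2(\frg,\frg)$ are the odd weights $\pm3\epsilon$, each with
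multiplicity at most one.

Finally, a derivation of nonzero dominant weight in $3X$ kills the generators,
by \eqref{eq:far}. A derivation of weight $0$ can be changed by an element of
$\ad\frh$ so as to kill the $x_i$. It then kills $\frh$, and it kills the
$y_i$ because $[x_i,y_i]\neq0$. So all derivations are inner.
\end{proof}

In the next two lemmas $\frg=\frg(S_{1,2},S_r)=\frg(J_r)$, with $r=2,4,8$.

\begin{lemma}\label{le:aut}
The group scheme $\Aut(\frg)$ of even automorphisms is
$G=\mathrm{SL}_2\times\Aut(J_r)$.
\end{lemma}

\begin{proof}
The natural map $G\to\Aut(\frg)$ has trivial kernel. By Lemma~\ref{le:H2} the
Lie algebra of $\Aut(\frg)$ is $\ad\frg\ev$, of dimension $\dim G$. So
$\Aut(\frg)$ is smooth, with identity component $G^\circ$. Over an
algebraically closed field, every automorphism of $G^\circ$ is conjugation by
an element of $G$. Hence any automorphism of $\frg$ can be multiplied by an
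element of $G$ so as to centralize $G^\circ$. It is then the identity on
$\frg\ev$, and by Schur's lemma it is $\pm1$ on $\frg\od$. So it lies in
$\mathrm{SL}_2$.
\end{proof}

By Lemma~\ref{le:flat}, $\calT(B(\xi,\eta),J_r)$ is a form of $\frg$ over
$\Lambda$. In a basis lifting one of $\frg$, its bracket is
\[
\pi(\xi,\eta)=\pi_0+\xi c_1+\eta c_2.
\]
Here $\pi_0,c_1,c_2$ are superskewsymmetric maps whose coefficients are taken
to be integers. The map $\pi_0$ is even, and $c_1,c_2$ reduce to odd cocycles
of $\frg$. Over the free superring $\bZ[\xi,\eta]$, the Jacobian of
$\pi(\xi,\eta)$ is $(3-\xi\eta)o$ for some even trilinear map $o$. Let
$\bar o$ be the reduction of $o$ modulo $(3,\xi,\eta)$. Write $\partial c$ for
the term linear in $c$ of the Jacobian of $[\,,]+c$ on $\frg$.

\begin{lemma}\label{le:KS}
The map $\bar o$ is not of the form $\partial c$, and the classes of $c_1$ and
$c_2$ are a basis of $H^2(\frg,\frg)$.
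\end{lemma}

\begin{proof}
If $\bar o=\partial c$, then $c$ may be taken to be even, and $\pi_0-3c$ is a
form of $\frg$ over $\bZ/9$. This contradicts Theorem~\ref{th:base}(ii).

Suppose the two classes are dependent. After a linear change of $\xi,\eta$,
the cocycle $c_1$ is a coboundary. A change of basis of the form $1+\xi g$ over
$\Lambda$ then turns the bracket into $\pi_0'+\eta c_2$, where $\pi'_0$ has
coefficients in $\Lambda\ev=\bZ/9$. Since $\eta^2=0$, the map $\pi'_0$
satisfies the Jacobi identity, and the same contradiction arises. So the
classes are independent, and Lemma~\ref{le:H2} finishes the proof.
\end{proof}

\begin{theorem}\label{th:forms}
Let $R$ be a local superring with residue characteristic $3$, and let
$r=2,4,8$.
\begin{enumerate}
\item[(i)] $\frg(S_{1,2},S_r)$ has a form over $R$ if and only if $3=\xi\eta$
for some $\xi,\eta\in R\od$. Up to isomorphism, its forms are exactly the
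superalgebras $\calT(B(\xi,\eta),J\otimes R)$, with $\xi\eta=3$ and $J$ a
Jordan algebra of type $J_r$ over $R\ev$. The form determines $J$ up to
isomorphism.
\item[(ii)] Every form of $\frg(S_{4,2},S_r)$ over $R$ is isomorphic to
$\tilde\frg(T,\der T)\otimes R$, for a triple system $T$ over $R\ev$ which
becomes isomorphic to $T^s_{J_r}$ after a faithfully flat extension.
\end{enumerate}
\end{theorem}

\begin{proof}
The superalgebras in (i) are forms, by Lemma~\ref{le:flat} and
Theorem~\ref{th:main}. Let $L$ be a form of one of the entries $\frg$ in the
statement. As before, $R$ may be assumed to be Noetherian. Then the ideal
$I=RR\od$ is nilpotent. By Theorem~\ref{th:base}, $A=R/I$ is an
$\bF_3$-algebra. Put $L_A=L/IL$.

The first step is the argument of Nijenhuis and Richardson \cite{NR}. Consider
the $\bF_3$-scheme of Lie brackets on the superspace $\frg$, and the orbit $O$
of the given bracket under $\mathrm{GL}(\frg\ev)\times\mathrm{GL}(\frg\od)$.
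The orbit is smooth. Since $H^2(\frg,\frg)\ev=0$, it has the same tangent
spaces as the whole scheme, so it is an open subscheme. As $A$ is local, the
bracket of $L_A$ is an $A$-point of $O$. Hence $L_A$ is the twist of $\frg$ by
an $\Aut(\frg)$-torsor.

(i) Torsors under $\mathrm{SL}_2$ over a local ring are trivial. By
Lemma~\ref{le:aut}, $L_A\cong\calT(B(1,2),J_A)$ for an algebra $J_A$ of type
$J_r$, unique up to isomorphism. As $\Aut(J_r)$ is smooth and $R\ev\to A$ has
nilpotent kernel, $J_A$ lifts to an algebra $J$ of type $J_r$ over $R\ev$,
again unique up to isomorphism. This proves the uniqueness assertion.

Now argue by induction on $n\ge1$. Assume that $I^{n+1}=0$, put $N=I^n$, and
suppose that there are $\xi,\eta\in R\od$ such that $\xi\eta=3$ and
$L\cong\calT(B(\xi,\eta),J\otimes R)$ both hold modulo $N$. For $n=1$ take
$\xi=\eta=0$. Let a prime denote scalar extension along a faithfully flat
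extension of $R\ev$ which splits $J$.

In a suitable basis the bracket of $L'$ is $\pi(\xi,\eta)+\nu$, where $\nu$
has coefficients in $N'$. The ideal $N'$ is killed by $3$, $\xi$, $\eta$ and
$N'$. So the Jacobi identity of $L'$ reads
\[
(3-\xi\eta)\bar o+\partial\nu=0.
\]
By Lemma~\ref{le:KS}, some $\bF_3$-linear functional vanishes on the image of
$\partial$ but not on $\bar o$. Applying it gives $3=\xi\eta$ in $R'$, and
hence in $R$.

Thus $L$ and $\calT(B(\xi,\eta),J\otimes R)$ are two lifts of the same
superalgebra over $R/N$. Their difference is a class in
$\mathcal H=H^2(L_A,L_A\otimes_AN)\ev$, and they are isomorphic if this class
is zero. Adding elements $\xi_1,\eta_1\in N\od$ to $\xi,\eta$ preserves the
equation $\xi\eta=3$. It changes the class by the value of a map
$N\od\oplus N\od\to\mathcal H$, which in $\mathcal H'$ is
$\xi_1[c_1]+\eta_1[c_2]$. By Lemma~\ref{le:KS},
$\mathcal H'=N'\od[c_1]\oplus N'\od[c_2]$. So this map is linear, and it is
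bijective by faithful flatness. A suitable choice of $\xi_1,\eta_1$ makes the
class zero, and the induction is complete.

(ii) Here $3=0$ in $R$, by Theorem~\ref{th:base}(i). As $O$ is smooth, the
$A$-point of $O$ lifts to $R\ev$. This gives a twisted form $L^\circ$ of
$\frg$ over $R\ev$. By Lemma~\ref{le:H2}(i) and faithful flatness,
$H^2(L_A,L_A\otimes_AN)=0$ for every $A$-module $N$. So the isomorphism
between $L$ and $L^\circ\otimes R$ modulo $I$ lifts through all the powers of
$I$. Take $T=L^\circ\od$, with the triple product $[[x,y],z]$, and apply
Corollary~\ref{co:triple}.
\end{proof}

\begin{corollary}
Let $k$ be a field of characteristic $3$, and let $r=2,4,8$. Then
$J\mapsto\frg(J)$ is a bijection from the isomorphism classes of central
simple Jordan $k$-algebras of degree three and dimension $3+3r$ onto the
isomorphism classes of $k$-forms of $\frg(S_{1,2},S_r)$.
\end{corollary}

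\begin{corollary}
For $r=2,4,8$, the characteristic of a local superring carrying a form of
$\frg(S_{1,2},S_r)$ is $3$ or $9$, and both values occur.
\end{corollary}

\section{Final remarks}

The vanishing in Lemma~\ref{le:H2}(i), for $r=4,8$, was found by computer by
Bouarroudj, Grozman and Leites \cite{BGL}. They also discovered that modular
Lie superalgebras with a Cartan matrix can have odd deformations. Lemma 4.5 of
one arXiv version of their paper lists
$\frg(4,3)=\frg(S_{1,2},S_4)$ and $\frg(8,3)=\frg(S_{1,2},S_8)$ among the
superalgebras with $H^2(\frg,\frg)=0$. By Lemma~\ref{le:KS}, only the even
part vanishes. No comparison with the tables of the published version has been
made here.

The odd classes can be seen directly. Over $\bF_3[\xi]$, with $\eta=0$, an
element $f\in\mathfrak{sp}(V)$ lifts to $f-m(f)\otimes e_0\in Z$, where $m$ is
as in Lemma~\ref{le:flat}. For $d\in\der J$,
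\[
[d,\,f-m(f)\otimes e_0]=-m(f)\otimes d(e_0).
\]
So the restriction of $c_1$ to $\frg\ev$ is, up to sign and coboundaries, the
product of two $1$-cocycles. One is a nonzero cocycle of weight $\pm3$ of
$\mathfrak{sl}_2$ in its natural module. The other is $d\mapsto d(e_0)$, with
values in $J_0/k1$. Neither is a coboundary, so by the K\"unneth formula their
product is not one either.

Two of the eleven superalgebras in the square are not covered by the existence
criteria above. The entry $\frg(S_{1,2},S_1)=\mathfrak{psl}_{2,2}$ is defined
over $\bZ$, so it has forms over every $R$. Thus $r=1$ has to be excluded from
Theorem~\ref{th:forms}(i). The entry $\frg(S_{1,2},S_{1,2})$ has the form
$\frg(\bar B,\bar B)$, with $B=B(\xi,\eta)$, whenever $3=\xi\eta$; this
follows from Lemmas~\ref{le:flat} and~\ref{le:rho}. Whether that condition is
necessary for this entry is left open. So is the classification of all forms
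of these two entries and of $\frg(S_{4,2},S)$ for $S=S_1,S_{1,2},S_{4,2}$.

\end{document}
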